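\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\m}{\mathbb{M}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\K}{{\mathcal{K}}}

\begin{document}

\title{Two Classes of Wozencraft Codes with Linear Minimum Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wozencraft code of an element $\alpha \in \gf(q^k)$ consists of the pairs $(v,\alpha v)$, written out in a basis over $\gf(q)$. Almost all of these codes are asymptotically good, but the best minimum distance proved for an explicit $\alpha$ has order $\sqrt{k}$. In this paper, constacyclic codes are used to construct shortened cyclic codes on the Zyablov bound, and these in turn give two classes of Wozencraft codes with minimum distance at least $k/600$, for every fixed $q$ and all large $k$. The first class uses the usual power basis. Its element $\alpha$ is computed deterministically, and the defining polynomial of the field may be any irreducible polynomial in an explicit residue class. Such a polynomial is found without error in expected polynomial time. The second class is constructed in deterministic polynomial time from an arbitrary defining polynomial, and its basis is the union of two geometric progressions. Both classes can be decoded from a linear number of errors in polynomial time, and can be punctured to any rate below $1$.
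\end{abstract}

\section{Introduction and motivations}

\subsection{Wozencraft codes and shortened cyclic codes}

Let $q$ be a prime power and let $\E$ be an ordered basis of $\gf(q^k)$ over $\gf(q)$. Write $[v]$ for the coordinate vector of $v \in \gf(q^k)$ and $[v]_j$ for its first $j$ entries. For $\alpha \in \gf(q^k)$ and $1 \leq j \leq k$, define
$$
\W_j(\E,\alpha)=\left\{ \left([v],\,[\alpha v]_j\right) : v \in \gf(q^k) \right\}.
$$
This is a $[k+j,k]$ code over $\gf(q)$. The code $\W(\E,\alpha)=\W_k(\E,\alpha)$ is the \emph{Wozencraft code} of $\alpha$, and the codes with $j<k$ are its \emph{punctured codes}. If $P(x)$ is a monic irreducible polynomial of degree $k$ over $\gf(q)$ and $\xi$ is the class of $x$ in $\gf(q)[x]/\langle P \rangle$, then $\E(P)=(1,\xi,\ldots,\xi^{k-1})$ is the \emph{power basis} defined by $P$.

For a monic $g(x) \in \gf(q)[x]$ with $g(0)\neq 0$ and an integer $n>\deg(g)$, put
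$$
\cS(g,n)=\{ f \in \gf(q)[x] : \deg(f)<n,\ g \mid f \}.
$$
Identifying polynomials with their coefficient vectors, we get an $[n,n-\deg(g)]$ code. It is called a \emph{shortened cyclic code}, because $g$ divides $x^{n'}-1$ for some $n' \geq n$.

\subsection{Motivations and objectives}

Wozencraft codes go back to Massey's book \cite{Massey}. For most $\alpha$ they approach the Gilbert-Varshamov bound, and Justesen \cite{Justesen} obtained his asymptotically good codes by using all $\alpha$ at once. Exhibiting a single good $\alpha$ has proved much harder. Guruswami and Li \cite{GL} describe the first question below as an outstanding challenge, and pose the second as a step towards it.

\begin{question}\label{q1}
Can one find, in deterministic time polynomial in $k$, an element $\alpha \in \gf(q^k)$ whose Wozencraft code has minimum distance $\Omega(k)$?
\end{question}

\begin{question}\label{q2}
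Can one construct a set of $2^{o(k)}$ elements $\alpha$, most of which give distance $\Omega(k)$, or a set of polynomially many, most of which give distance $\Omega(k^c)$ with $c>1/2$? For fixed $t$, is there an explicit Weldon code $\{([v],[\alpha_1v],\ldots,[\alpha_tv])\}$ whose distance grows faster than $\sqrt{k}$?
\end{question}

To our knowledge, the state of the art is the following (see also the entry on Wozencraft codes in \cite{AF}).
\begin{itemize}
\item Let $q$ and $k+1$ be primes, with $q$ a primitive root modulo $k+1$. Using Sidon sets, Guruswami and Li \cite{GL} reached distance $\Omega(\sqrt{k})$ in the power basis of $1+x+\cdots+x^k$, for the Wozencraft code and for its punctured codes of any fixed rate.
\item Dubin, Oz and Ron-Zewi \cite{DOR} gave an efficient decoder for $\Omega(\sqrt{k})$ errors. They also pointed out obstacles to deriving Wozencraft codes from the double circulant codes of \cite{CPW}, which are built from generator polynomials of cyclic codes.
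\end{itemize}

The objective of this paper is to reach linear distance. The answer depends on the basis, and a basis with $k^2$ free entries leaves room to hide an unrelated code. We therefore consider only bases generated by one or two field elements. For every fixed $q$ and all large $k$, we prove the following.
\begin{itemize}
\item In the power basis, an explicit $\alpha$ gives distance at least $k/550$, provided that the irreducible polynomial $P$ lies in an explicit residue class (Corollary \ref{cor-first}). Such a $P$ is found by testing at most $2k$ random candidates on average, and the output is never wrong.
\item For every irreducible $P$, a deterministic polynomial-time algorithm finds $\alpha$ and $\gamma$ which give distance at least $k/600$ in a basis consisting of the elements $\xi^i$ and $\gamma\xi^i$ with small $i$ (Corollary \ref{cor-second}).
\end{itemize}
The second result answers Questions \ref{q1} and \ref{q2} for bases of that form. The first answers them for a power basis, except that the search for the defining polynomial of the field is randomised. We do not know how to derandomise this search, and we prove nothing for the power basis of $1+x+\cdots+x^k$.

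Our starting point is the general construction of Sun, Ding and Wang \cite[Section 3]{SDW}. They pass from a cyclic code of length $q^m-1$ to a $\lambda$-constacyclic code of length $N=(q^m-1)/r$ by keeping the zeros $\beta^i$ with $i \equiv 1 \pmod r$, and show that this amounts to reducing the codewords modulo $x^N-\lambda$. In \cite{SDW}, $r$ divides $q-1$, so that $\lambda \in \gf(q)$. We take $r$ so large that $\lambda$ generates $\gf(q^m)$. The same reduction then packs many $q$-ary coordinates into one symbol of a Reed-Solomon code. This produces explicit shortened cyclic codes with linear distance, and a pair of congruences on $P$ turns them into punctured Wozencraft codes.

\subsection{The organisation of this paper}

Section \ref{sec-prel} collects the known results that we use. Section \ref{sec-general} constructs shortened cyclic codes from constacyclic codes. Sections \ref{sec-first} and \ref{sec-second} treat the first and the second class of Wozencraft codes. Section \ref{sec-concl} contains a summary and some remarks.

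\section{Preliminaries}\label{sec-prel}

\subsection{Some basic notation}

The following conventions are used in all sections.
\begin{itemize}
\item The prime power $q$ and all real parameters are fixed. Polynomial time refers to the length of the code, and the exponent may depend on the fixed parameters.
\item $\wt(f)$ is the number of nonzero coefficients of a polynomial $f$, and $d(\C)$ is the minimum distance of a code $\C$.
\item $\m_{\theta}(x)$ is the minimal polynomial of $\theta$ over $\gf(q)$.
\item A code $\C$ is \emph{$\Delta$-decodable} if $d(\C)\geq \Delta$ and any pattern of fewer than $\Delta/2$ errors can be corrected in deterministic polynomial time.
\end{itemize}
If $\cS(g,n)$ is $\Delta$-decodable, then so is $\cS(g',n')$ whenever $g \mid g'$ and $n' \leq n$, since it suffices to pad the received word with zeros.

\subsection{The entropy function and the Zyablov bound}

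Let $H_q(y)=y\log_q(q-1)-y\log_q y-(1-y)\log_q(1-y)$, and let $H_q^{-1}$ be its inverse on $[0,1-1/q]$. For $0<y \leq 1-1/q$, at most $q^{H_q(y)L}$ vectors of $\gf(q)^L$ have weight at most $yL$. The \emph{Zyablov bound} \cite{Zyablov} at rate $0<R<1$ is
$$
Z_q(R)=\sup_{R<\rho<1}\left(1-\frac{R}{\rho}\right)H_q^{-1}(1-\rho)>0.
$$

\begin{lemma}\label{lem-num}
For every $q$, we have $Z_q(4/5)>0.00147$ and $Z_q(3/4)>0.0025$.
\end{lemma}

\begin{proof}
For $0<y\leq 1/2$ we have $H_2(y)\geq 2y$, and therefore
$$
H_2(y)-H_q(y)=H_2(y)(1-\log_q 2)-y\log_q(q-1)\geq y\log_q\frac{q^2}{4(q-1)}\geq 0.
$$
Since $H_2(0.0162)<0.12$ and $H_2(0.0215)<0.15$, the choices $\rho=0.88$ and $\rho=0.85$ give $Z_q(4/5)\geq 0.0162/11$ and $Z_q(3/4)\geq 2\cdot 0.0215/17$.
\end{proof}

\subsection{Constacyclic codes and concatenated codes}

For $\lambda \neq 0$, a \emph{$\lambda$-constacyclic code} of length $N$ over $\gf(q^m)$ is an ideal of the ring $\gf(q^m)[x]/\langle x^N-\lambda\rangle$. Let $q^m-1=rN$, let $\beta$ be a primitive element of $\gf(q^m)$, and put $\lambda=\beta^N$. The roots of $x^N-\lambda$ are then the elements $\beta^{1+rj}$ with $0\leq j<N$.

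\begin{lemma}[see \cite{KS}]\label{lem-RS}
Let $2\leq D\leq N$. The $\lambda$-constacyclic code $\C$ of length $N$ over $\gf(q^m)$ generated by $\prod_{j=0}^{D-2}(x-\beta^{1+rj})$ is a generalised Reed-Solomon code with parameters $[N,N-D+1,D]$.
\end{lemma}

Indeed, $\C$ has the parity-check matrix $(\beta^i(\beta^{ri})^j)_{j,i}$, and the elements $\beta^{ri}$ with $0 \leq i<N$ are distinct. The next lemma is Forney's theorem on generalised minimum distance decoding.

\begin{lemma}[\cite{Forney}]\label{lem-Forney}
Take an $[N,N-D+1,D]$ generalised Reed-Solomon code over $\gf(q^m)$, and replace each symbol by its image under a $\gf(q)$-linear bijection onto an $[L,m,d_1]$ code over $\gf(q)$. The resulting code has dimension $m(N-D+1)$ and minimum distance at least $d_1D$. Fewer than $d_1D/2$ errors can be corrected in deterministic time polynomial in $N$ and $q^L$.
\end{lemma}

\subsection{Irreducible polynomials in residue classes}

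There are at least $(q^b-2q^{b/2})/b$ monic irreducible polynomials of degree $b$ over $\gf(q)$. For fixed $q$, irreducibility can be tested, and an irreducible polynomial of any given degree can be constructed, in deterministic polynomial time \cite{Rabin,Shoup}. We also need a standard consequence of Weil's theorem, and include its derivation in order to fix the constants.

\begin{lemma}\label{lem-Weil}
Let $F \in \gf(q)[x]$ be monic of degree $e\geq 1$, let $\gcd(c,F)=1$, and let $k \geq e$. The number $I$ of monic irreducible polynomials $P \equiv c \pmod F$ of degree $k$ satisfies
$$
kI\geq q^{k-e}-(e+2)q^{k/2}.
$$
\end{lemma}

\begin{proof}
Put $\Lambda(f)=\deg(\pi)$ if $f$ is a power of a monic irreducible polynomial $\pi$, and $\Lambda(f)=0$ otherwise. For a Dirichlet character $\chi$ modulo $F$, let $\psi(\chi)=\sum_f \Lambda(f)\chi(f)$, where $f$ runs over the monic polynomials of degree $k$. Weil's theorem states that $|\psi(\chi)|\leq (e-1)q^{k/2}$ if $\chi$ is not principal (see \cite[Chapter 4]{Rosen} and \cite{Wan}). For the principal character, $\psi(\chi)\geq q^k-e$. There are at most $q^e$ characters, so orthogonality gives
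$$
\sum_{f\equiv c \ (\mathrm{mod}\ F)}\Lambda(f)\geq \frac{q^k-e}{q^e}-(e-1)q^{k/2}\geq q^{k-e}-eq^{k/2}.
$$
The reducible $f$ contribute at most $\sum_{1 \leq j\leq k/2}q^j\leq 2q^{k/2}$ to the left side, and each irreducible $f$ contributes $k$.
\end{proof}

\section{A general construction of shortened cyclic codes with constacyclic codes}\label{sec-general}

Kasami \cite{Kasami} showed by counting that shortened cyclic codes meet the Gilbert-Varshamov bound. In this section we construct good ones in polynomial time. The closest earlier construction that we know is due to Berlekamp and Justesen \cite{BJ}, who concatenated a cyclic MDS code with an irreducible cyclic code and obtained a cyclic code. Our inner code does not have to be cyclic, and this allows it to meet the Gilbert-Varshamov bound.

Let $N$, $r$, $\beta$, $\lambda$, $D$ and $\C$ be as in Lemma \ref{lem-RS}, and assume that $\lambda$ has degree $m$ over $\gf(q)$. Let $G\in\gf(q)[x]$ be monic with $G(0)G(\lambda)\neq 0$, and put $L=m+\deg(G)$. Define
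\begin{equation}\label{eqn-g0}
g_0(x)=G(x^N)\prod_{j=0}^{D-2}\m_{\beta^{1+rj}}(x).
\end{equation}
Then $g_0$ is a monic polynomial over $\gf(q)$ with $g_0(0)\neq 0$ and
\begin{equation}\label{eqn-deg}
\deg(g_0)\leq (L-m)N+m(D-1).
\end{equation}

\begin{theorem}\label{thm-general}
Up to a permutation of coordinates, $\cS(g_0,LN)$ is the concatenation of the constacyclic code $\C$ with the inner code $\cS(G,L)$. In particular, it has parameters
$$
\left[\,LN,\ m(N-D+1),\ d\geq D\cdot d(\cS(G,L))\,\right].
$$
\end{theorem}

\begin{proof}
Every $f \in \gf(q)[x]$ with $\deg(f)<LN$ can be written uniquely as
$$
f(x)=\sum_{i=0}^{N-1}x^if_i(x^N),\qquad \deg(f_i)<L.
$$
This splits the coordinates of $f$ into $N$ blocks of length $L$. Over $\gf(q^m)$, the remainder of $f$ modulo $x^N-\lambda$ is
$$
\underline{f}(x)=\sum_{i=0}^{N-1}f_i(\lambda)x^i.
$$
The codewords of $\cS(G,L)$ are the products $Ga$ with $\deg(a)<m$. Since $G(\lambda)\neq0$ and $\lambda$ has degree $m$, evaluation at $\lambda$ is a $\gf(q)$-linear bijection from $\cS(G,L)$ to $\gf(q^m)$. Hence
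$$
\K=\{f: f_i\in\cS(G,L) \text{ for all } i, \text{ and } \underline{f}\in\C\}
$$
is a concatenated code as in Lemma \ref{lem-Forney}, and $\dim(\K)=m(N-D+1)$.

Now let $f\in\cS(g_0,LN)$. Writing $f=G(x^N)\sum_{i=0}^{N-1} x^ia_i(x^N)$ shows that $f_i=Ga_i$ for all $i$. For $0\leq j\leq D-2$, the element $\beta^{1+rj}$ is a root of both $f$ and $x^N-\lambda$, and thus of $\underline{f}$. Therefore $f\in\K$. By (\ref{eqn-deg}), the dimension of $\cS(g_0,LN)$ is at least $m(N-D+1)$, so $\cS(g_0,LN)=\K$.
\end{proof}

\begin{example}
Let $(q,m,N,r,D)=(2,4,3,5,2)$ and $\beta^4+\beta+1=0$. Then $\lambda=\beta^3$ has degree $4$. For $G=x^3+x+1$, the inner code is the $[7,4,3]$ Hamming code. We get $g_0=(x^9+x^3+1)(x^4+x+1)$, and $\cS(g_0,21)$ has parameters $[21,8,d\geq 6]$.
\end{example}

The inner code is supplied by Kasami's counting argument.

\begin{lemma}\label{lem-inner}
Let $0<\rho<1$ and $0<\delta_1<H_q^{-1}(1-\rho)$. Let $m$ be sufficiently large, $\lambda \in \gf(q^m)$ and $L=\lceil m/\rho\rceil$. Then there is a monic polynomial $G$ of degree $L-m$ with $G(0)G(\lambda)\neq0$ and $d(\cS(G,L))>\delta_1L$. It can be found in time $q^{O(L)}$.
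\end{lemma}

\begin{proof}
Put $b=L-m$, so that $b\geq(1-\rho)L$. A nonzero polynomial of degree less than $L$ has at most $L/b$ monic irreducible factors of degree $b$. Consequently, at most $(L/b)q^{H_q(\delta_1)L}+2$ monic irreducible polynomials of degree $b$ divide a nonzero word of length $L$ and weight at most $\delta_1L$, or are equal to $x$ or $\m_\lambda(x)$. As $H_q(\delta_1)<1-\rho$, this number is less than $(q^b-2q^{b/2})/b$ for large $m$. Any remaining irreducible polynomial will do, and one is found by exhaustive search.
\end{proof}

\begin{theorem}\label{thm-short}
Let $0<R<1$ and $0<\delta<Z_q(R)$. There are a constant $0<\varepsilon<1-R$ and a deterministic polynomial-time algorithm with the following property. Given a sufficiently large $n$ and an integer $\ell$ with $(1-R-\varepsilon)n\leq\ell<n$, it outputs a monic $g \in \gf(q)[x]$ of degree $\ell$ such that $g(0)\neq0$ and $\cS(g,n)$ is $\delta n$-decodable.
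\end{theorem}

\begin{proof}
Choose rational numbers $R<\rho<1$, $0<\delta_1<H_q^{-1}(1-\rho)$ and $0<\delta_2<1-R/\rho$ with $\delta_1\delta_2\geq\delta$. Then $1-\rho+\rho\delta_2<1-R$. Hence there are an integer $s_0\geq2$ and a rational $\varepsilon>0$ such that
\begin{equation}\label{eqn-eps}
\left(1+\frac1{s_0}\right)(1-\rho+\rho\delta_2)\leq 1-R-2\varepsilon.
\end{equation}
Let $h$ be the largest integer with $s_0h(q^h-1)\leq\rho n$. Put
$$
N=q^h-1,\qquad s=\left\lceil\frac{\rho n}{hN}\right\rceil,\qquad m=sh,\qquad L=\left\lceil\frac m\rho\right\rceil,\qquad D=\lceil\delta_2N\rceil.
$$
As $n$ tends to infinity, so does $h$. Thus $N\leq\varepsilon n$ and $2\leq D\leq N$ for large $n$. The maximality of $h$ gives $\rho n<s_0(h+1)(q^{h+1}-1)\leq 2(q+1)s_0hN$. It follows that
\begin{equation}\label{eqn-mN}
s_0\leq s\leq2(q+1)s_0 \quad\text{and}\quad \rho n\leq mN\leq\left(1+\frac1{s_0}\right)\rho n.
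\end{equation}
In particular, $LN\geq n$. Moreover, $q^m=(N+1)^s$ and $q^L$ are bounded by a polynomial in $n$.

Since $h \mid m$, the number $r=(q^m-1)/N$ is an integer, and $r>q^{m-h}\geq q^{m/2}$. Find a primitive element $\beta$ of $\gf(q^m)$ by exhaustive search. The element $\lambda=\beta^N$ has order $r$, so it lies in no proper subfield of $\gf(q^m)$. Take $G$ from Lemma \ref{lem-inner} and define $g_0$ by (\ref{eqn-g0}). All of this takes polynomial time.

By Theorem \ref{thm-general} and Lemma \ref{lem-Forney}, the code $\cS(g_0,LN)$ is $\Delta$-decodable with $\Delta=\delta_1L\cdot\delta_2N\geq\delta n$. By (\ref{eqn-deg}), (\ref{eqn-mN}) and (\ref{eqn-eps}),
$$
\deg(g_0)\leq mN\left(\frac1\rho-1+\delta_2\right)+N\leq(1-R-2\varepsilon)n+\varepsilon n\leq\ell.
$$
The polynomial $g=(x-1)^{\ell-\deg(g_0)}g_0$ therefore has the required properties.
\end{proof}

\section{The first class of Wozencraft codes}\label{sec-first}

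In this section and the next, $g \in \gf(q)[x]$ is monic of degree $\ell$, where $1 \leq \ell<k$ and $g(0)\neq0$. The polynomial $P$ is monic and irreducible of degree $k$, and $\xi$ is the class of $x$ modulo $P$. Since $\ell<k$, we have $g(\xi)\neq0$. Both classes of codes use the element
\begin{equation}\label{eqn-alpha}
\alpha=\frac{\xi^\ell}{g(\xi)}.
\end{equation}
Let $g^*$ be the polynomial of degree less than $\ell$ with $x^\ell g^*\equiv1\pmod g$, and put $c_g=g+x^\ell g^*$. Then $\deg(c_g)<2\ell$ and
\begin{equation}\label{eqn-cg}
c_g\equiv g \pmod{x^\ell},\qquad c_g\equiv 1\pmod g.
\end{equation}
In particular, $c_g$ is coprime to $x^\ell g$.

The first class consists of the codes $\W(\E(P),\alpha)$ for which
\begin{equation}\label{eqn-class}
P\equiv c_g\pmod{x^\ell g}.
\end{equation}
When a product is reduced modulo $P$, an unknown multiple of $P$ is subtracted, and this normally destroys any information on weights. Under (\ref{eqn-class}), the multiplier can be read off from the codeword itself.

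\begin{theorem}\label{thm-embed}
Suppose that $P$ satisfies (\ref{eqn-class}). Then $\W_\ell(\E(P),\alpha)$ is permutation-equivalent to $\cS(g,k+\ell)$.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be polynomials of degree less than $k$ with $u(\xi)=\alpha v(\xi)$. By (\ref{eqn-alpha}), there is a polynomial $t$ such that
\begin{equation}\label{eqn-key}
gu-x^\ell v=Pt.
\end{equation}
The left side has degree less than $k+\ell$, so $\deg(t)<\ell$.

Modulo $x^\ell$, equation (\ref{eqn-key}) becomes $gu\equiv gt$. As $g(0)\neq0$, we get $u\equiv t\pmod{x^\ell}$. In other words, the coefficients of $t$ are the first $\ell$ coefficients of $u$. Modulo $g$, equation (\ref{eqn-key}) becomes
$$
t+x^\ell v\equiv0\pmod g.
$$
Thus, moving the last $\ell$ coordinates of a codeword of $\W_\ell(\E(P),\alpha)$ to the front gives the codeword $t+x^\ell v$ of $\cS(g,k+\ell)$. Both codes have dimension $k$, and the conclusion follows.
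\end{proof}

\begin{example}
Let $q=2$, $k=11$ and $g=x^4+x+1$. Then $c_g=x^7+x^6+x^5+x^4+x+1$, and
$$
P=c_g+x^7g=x^{11}+x^8+x^6+x^5+x^4+x+1
$$
is irreducible. We have $\alpha=\xi^8+\xi^7+\xi^4+\xi+1$, and $\W_4(\E(P),\alpha)$ is the $[15,11,3]$ Hamming code.
\end{example}

The monic polynomials of degree $k\geq 2\ell$ that satisfy (\ref{eqn-class}) are the $q^{k-2\ell}$ polynomials
\begin{equation}\label{eqn-cand}
c_g+x^\ell g\,w,\qquad w \text{ monic of degree } k-2\ell.
\end{equation}
We now choose $g$ so that its code is good and many of these polynomials are irreducible.

\begin{theorem}\label{thm-first}
Let $4/5\leq R<1$ and $0<\delta<Z_q(R)$. Given a sufficiently large $k$, one can compute in deterministic polynomial time a polynomial $g$ of degree $\ell\leq(1/R-1)k$ for which the following hold.
\begin{enumerate}
\item For every monic irreducible $P$ of degree $k$ satisfying (\ref{eqn-class}) and every $\ell\leq j\leq k$, the code $\W_j(\E(P),\alpha)$ is $(\delta k/R)$-decodable.
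\item The proportion of irreducible polynomials in (\ref{eqn-cand}) is at least $1/(2k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varepsilon$ be the constant of Theorem \ref{thm-short}. Apply that theorem with $n=\lceil k/R\rceil$ and $\ell=\lceil(1-R-\varepsilon)n\rceil$ to obtain $g$. For large $k$,
\begin{equation}\label{eqn-ell}
\ell\leq\left(\frac1R-1-\frac\varepsilon2\right)k\leq\left(\frac14-\frac\varepsilon2\right)k.
\end{equation}

1. By (\ref{eqn-ell}) we have $k+\ell\leq n$, so $\cS(g,k+\ell)$ is $\delta n$-decodable. By Theorem \ref{thm-embed}, the same holds for $\W_\ell(\E(P),\alpha)$. For $j>\ell$, ignore the last $j-\ell$ coordinates, recover $v$, and encode it again.

2. By (\ref{eqn-ell}) we have $q^{k/2-2\ell}\geq q^{\varepsilon k}\geq4\ell+4$ for large $k$. Lemma \ref{lem-Weil} with $F=x^\ell g$ and $c=c_g$ then gives
$$
kI\geq q^{k-2\ell}-(2\ell+2)q^{k/2}\geq\frac{q^{k-2\ell}}2,
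$$
as required.
\end{proof}

\begin{corollary}\label{cor-first}
For every $q$ and all sufficiently large $k$, there is an algorithm which runs in expected polynomial time and always outputs an irreducible polynomial $P$ of degree $k$ and an element $\alpha$ such that $\W(\E(P),\alpha)$ has parameters
$$
\left[2k,\ k,\ d\geq \frac{k}{550}\right].
$$
Fewer than $k/1100$ errors can be corrected in deterministic polynomial time.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-num}, Theorem \ref{thm-first} applies with $R=4/5$ and $\delta=0.00147$, and $\delta/R>1/550$. Draw $w$ in (\ref{eqn-cand}) uniformly at random until the irreducibility test succeeds. The expected number of draws is at most $2k$.
\end{proof}

Taking $j=\lfloor(1/R-1)k\rfloor$ in Theorem \ref{thm-first} gives the following result on punctured codes.

\begin{corollary}\label{cor-punct}
For $4/5\leq R<1$ and $0<\delta<Z_q(R)$, the same method gives punctured Wozencraft codes in a power basis with rate at least $R$ and relative distance at least $\delta$.
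\end{corollary}

The formula (\ref{eqn-alpha}) does not depend on the random choices. If $w$ is required to be the lexicographically first polynomial that makes (\ref{eqn-cand}) irreducible, then the code is completely specified, and only a bound on the search time is missing.

\begin{open}\label{open-det}
Find an irreducible polynomial of the form (\ref{eqn-cand}) in deterministic polynomial time.
\end{open}

\section{The second class of Wozencraft codes}\label{sec-second}

We keep $g$, $\ell$, $c_g$ and $\alpha$ as above, but $P$ is now an arbitrary monic irreducible polynomial of degree $k$. We present the field by a $2\times2$ polynomial matrix with determinant $P$. One column of this matrix will play the role of (\ref{eqn-class}), and the other will be solved for so as to give the right determinant. This use of a free column is in the spirit of pole placement in linear systems theory.

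\subsection{Definition and basic properties of the basis}

Write $k=k_1+k_2$, where $3\ell<k_2\leq k_1$. Put
$$
A=x^\ell g^2,\qquad B=c_g+x^{k_2-\ell}g.
$$
Then $\deg(A)<k_2$, and $B$ is monic of degree $k_2$. By (\ref{eqn-cg}),
\begin{equation}\label{eqn-B}
B\equiv g\pmod{x^\ell},\qquad B\equiv1\pmod g,
\end{equation}
so $\gcd(A,B)=1$. Let $V$ be the polynomial of degree less than $k_2$ with $P+AV\equiv0\pmod B$, and put $U=(P+AV)/B$. Since $\deg(AV)<2k_2\leq k$, the polynomial $U$ is monic of degree $k_1$, and
\begin{equation}\label{eqn-det}
UB-AV=P.
\end{equation}
We have $A(\xi)\neq0$ because $\deg(A)<k$. Define $\gamma=-U(\xi)/A(\xi)$ and
$$
\E'=\left(\gamma,\gamma\xi,\ldots,\gamma\xi^{k_2-1},\ 1,\xi,\ldots,\xi^{k_1-1}\right).
$$
The second class consists of the codes $\W(\E',\alpha)$.

\begin{lemma}\label{lem-basis}
The following hold.
\begin{enumerate}
\item If $f_1(\xi)+\gamma f_2(\xi)=0$, then there are $t_1,t_2 \in \gf(q)[x]$ with
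$$
f_1=t_1U+t_2V,\qquad f_2=t_1A+t_2B.
$$
\item If, in addition, $\deg(f_1)<k_1+e$ and $\deg(f_2)<k_2+e$ for an integer $e\geq0$, then $\deg(t_1)<e$ and $\deg(t_2)<e$.
\item $\E'$ is a basis of $\gf(q^k)$ over $\gf(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The map $(f_1,f_2)\mapsto f_1(\xi)+\gamma f_2(\xi)$ is a surjective homomorphism of $\gf(q)[x]$-modules from $\gf(q)[x]^2$ to $\gf(q^k)$. Its kernel therefore has codimension $k$ over $\gf(q)$. The kernel contains $(U,A)$ by the definition of $\gamma$, and it contains $(V,B)$ by (\ref{eqn-det}). The submodule generated by these two vectors has codimension $\deg(UB-AV)=k$, so it is the whole kernel.

2. Suppose that $(t_1,t_2)\neq(0,0)$, and let $\tau=\max\{\deg(t_1),\deg(t_2)\}$. If $\deg(t_1)=\tau$, then $\deg(f_1)=k_1+\tau$, because $\deg(V)<k_1$. If $\deg(t_2)=\tau$, then $\deg(f_2)=k_2+\tau$, because $\deg(A)<k_2$. In both cases $\tau<e$.

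3. With $e=0$, the second conclusion says that the $k$ elements of $\E'$ are linearly independent.
\end{proof}

\subsection{The parameters of the codes}

\begin{theorem}\label{thm-two}
Let $n\geq\max\{k_1,k_2+\ell\}$ and $k_2\leq j\leq k$. Then
$$
d(\W_j(\E',\alpha))\geq d(\cS(g,n)).
$$
Moreover, if $\cS(g,n)$ is $\Delta$-decodable, then so is $\W_j(\E',\alpha)$.
\end{theorem}

\begin{proof}
It is enough to treat $j=k_2$. Write
$$
v=v_1(\xi)+\gamma v_2(\xi),\qquad \alpha v=u_1(\xi)+\gamma u_2(\xi),
$$
where $\deg(u_i)<k_i$ and $\deg(v_i)<k_i$. The codeword of $v$ consists of the coefficients of $v_2$, $v_1$ and $u_2$. By (\ref{eqn-alpha}) and Lemma \ref{lem-basis} with $e=\ell$, there are polynomials $t_1$ and $t_2$ of degree less than $\ell$ such that
\begin{align}
gu_1-x^\ell v_1&=t_1U+t_2V, \label{eqn-c1}\\
gu_2-x^\ell v_2&=t_1x^\ell g^2+t_2B. \label{eqn-c2}
\end{align}
Reduce (\ref{eqn-c2}) modulo $x^\ell$ and modulo $g$, and use (\ref{eqn-B}). This shows that the coefficients of $t_2$ are the first $\ell$ coefficients of $u_2$, and that
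\begin{equation}\label{eqn-c3}
t_2+x^\ell v_2\in\cS(g,k_2+\ell).
\end{equation}

Let $v\neq0$ and put $d=d(\cS(g,n))$. There are three cases.
\begin{enumerate}
\item $(t_2,v_2)\neq(0,0)$. By (\ref{eqn-c3}), $\wt(u_2)+\wt(v_2)\geq\wt(t_2+x^\ell v_2)\geq d$.
\item $t_2=v_2=0$ and $t_1\neq0$. By (\ref{eqn-c2}), $u_2=t_1x^\ell g$ is a nonzero codeword of $\cS(g,k_2)$. Hence $\wt(u_2)\geq d$.
\item $t_2=v_2=t_1=0$. Then $v_1\neq0$, and (\ref{eqn-c1}) gives $gu_1=x^\ell v_1$. Since $g(0)\neq0$, we get $v_1\in\cS(g,k_1)$. Hence $\wt(v_1)\geq d$.
\end{enumerate}
This proves the bound on the minimum distance.

Suppose now that a codeword is received with fewer than $\Delta/2$ errors. We call the decoder of $\cS(g,n)$ three times. First, decoding (\ref{eqn-c3}) gives $t_2$ and $v_2$. Secondly, (\ref{eqn-c2}) shows that
$$
u_2-\frac{x^\ell v_2+t_2B}{g}=t_1x^\ell g\in\cS(g,k_2).
$$
The quotient on the left is a known polynomial of degree less than $k_2$. Subtracting it from the received version of $u_2$ and decoding gives $t_1$. Finally, (\ref{eqn-c1}) shows that $v_1\equiv-g^*(t_1U+t_2V)\pmod g$, so the remainder $v_0$ of $v_1$ modulo $g$ is known. Decoding $v_1-v_0\in\cS(g,k_1)$ gives $v_1$. Each call involves fewer than $\Delta/2$ errors, and the proof is complete.
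\end{proof}

\begin{theorem}\label{thm-second}
Let $0<\kappa\leq1/2$ be rational, and put
$$
\sigma=\max\left\{1-\kappa,\frac{4\kappa}3\right\},\qquad R=1-\frac{\kappa}{3\sigma}.
$$
Let $0<\delta<Z_q(R)$. Given any monic irreducible polynomial $P$ of sufficiently large degree $k$, put $k_2=\lfloor\kappa k\rfloor$ and $k_1=k-k_2$. Then one can compute $\alpha$ and $\gamma$ in deterministic polynomial time such that $\E'$ is a basis and $\W_j(\E',\alpha)$ is $\delta\sigma k$-decodable for all $k_2\leq j\leq k$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm-short} with $n=\lceil\sigma k\rceil$ and $\ell=\lceil(1-R-\varepsilon)n\rceil$ to obtain $g$. Then $\ell=(\kappa/3-\varepsilon\sigma)k+O(1)$, so $3\ell<k_2\leq k_1$ for large $k$. Furthermore,
$$
k_1=\lceil(1-\kappa)k\rceil\leq n \quad\text{and}\quad k_2+\ell<\frac{4k_2}3\leq n.
$$
The elements $\alpha$ and $\gamma$ are computed from $g$ and $P$ with the Euclidean algorithm. The conclusion follows from Lemma \ref{lem-basis} and Theorem \ref{thm-two}.
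\end{proof}

\begin{corollary}\label{cor-second}
For every $q$ and all sufficiently large $k$, one can construct in deterministic polynomial time a Wozencraft code $\W(\E',\alpha)$ with parameters
$$
\left[2k,\ k,\ d\geq\frac k{600}\right].
$$
Fewer than $k/1200$ errors can be corrected in deterministic polynomial time.
\end{corollary}

\begin{proof}
Construct $P$ by Shoup's algorithm \cite{Shoup}. In Theorem \ref{thm-second} take $\kappa=1/2$, so that $\sigma=2/3$ and $R=3/4$. By Lemma \ref{lem-num}, we may take $\delta=0.0025$, and then $\delta\sigma=1/600$.
\end{proof}

For small $\kappa$, Theorem \ref{thm-second} still gives linear distance. All but at most $\kappa k$ elements of $\E'$ then belong to the power basis of the given $P$, and the punctured code $\W_{k_2}(\E',\alpha)$ has rate at least $1/(1+\kappa)$. Appending coordinates cannot lower the minimum distance, so we also have the following.

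\begin{corollary}\label{cor-Weldon}
Let the basis and $\alpha_1=\alpha$ be as in Corollary \ref{cor-first} or Corollary \ref{cor-second}. For any $\alpha_2,\ldots,\alpha_t$, the Weldon code $\{([v],[\alpha_1v],\ldots,[\alpha_tv]): v \in \gf(q^k)\}$ has minimum distance at least $k/600$.
\end{corollary}

\subsection{Some differences between these codes and the codes of Guruswami and Li}

The codes of \cite{GL} have proved distance $\Omega(\sqrt k)$ and require $q$ to be a primitive root modulo the prime $k+1$. The codes above have distance $\Omega(k)$, and exist for every prime power $q$ and all large $k$. On the other hand, the basis in \cite{GL} is chosen independently of $\alpha$, whereas ours is chosen together with $\alpha$. Theorem \ref{thm-second} does apply to $P=1+x+\cdots+x^k$ when this polynomial is irreducible, but it replaces $\lfloor \kappa k \rfloor$ elements of the power basis.

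\begin{open}\label{open-cyc}
For a power basis fixed in advance, such as that of $1+x+\cdots+x^k$, construct an $\alpha$ with distance $\Omega(k)$ in polynomial time.
\end{open}

\section{Summary and concluding remarks}\label{sec-concl}

This paper raises the minimum distance of efficiently constructible Wozencraft codes from $\Omega(\sqrt k)$ to $\Omega(k)$. The proof has two ingredients. Reduction modulo $x^N-\lambda$ identifies certain shortened cyclic codes with concatenated codes (Theorem \ref{thm-general}). Two congruences then make a shortened cyclic code visible inside a Wozencraft code (Theorems \ref{thm-embed} and \ref{thm-two}).

The construction is deterministic for a basis made of two geometric progressions. For a power basis, it is deterministic apart from the search for an irreducible polynomial, and a solution of Open Problem \ref{open-det} would remove that exception. Open Problem \ref{open-cyc} appears to need a different method.

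Our constants are far from the Gilbert-Varshamov bound, and the exponents in the running times are large. Theorems \ref{thm-embed} and \ref{thm-two} hold for an arbitrary generator polynomial $g$, so any better construction of shortened cyclic codes of rate at least $4/5$ and $3/4$, respectively, can be used in them.

\end{document}
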